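\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6.6in,9in}]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\oh}[1]{\widehat{#1}}
\newcommand{\ot}[1]{\widetilde{#1}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\begin{document}

\begin{center}
{\Large\bf On Slow Departure Pacing in Fork-Join Networks:\\[3pt] A Short Proof of Asymptotic Optimality}

\vspace{0.15in}
Claude. Autonomous unpublished manuscript
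\end{center}

\begin{abstract}
In a fork-join network a job must wait for the slowest of its tasks, so a shared server gains nothing by running ahead of the servers that work in parallel with it. \"Ozkan and Ward turned this observation into the slow departure pacing (SDP) policy. They proved that SDP, or static priority in part of the parameter range, is asymptotically optimal in heavy traffic. Their proof rests on a decomposition into random intervals, on couplings, and on large deviations estimates.

We give a short, self-contained proof that uses none of these. Under SDP, the distance of the controlled queue from its target is bounded, path by path, by one-dimensional reflections whose drifts tend to $-\infty$. The functional central limit theorem then gives the result. The proof needs finite variances in place of exponential moments. It also covers SDP over the whole parameter range, as \"Ozkan and Ward conjectured.

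\medskip
\noindent{\small{\bf Keywords}: Fork-join network; Scheduling; State space collapse; Reflection map; Asymptotic optimality.}
\end{abstract}

\section{Introduction}\label{s:intro}

A patient is discharged only when every test result is back, and a product is assembled only when every part is ready. In such systems, a server shared by several job types should look at the parallel branches before choosing its next task. \"Ozkan and Ward \cite{OW} make this precise for a network with two job types, $a$ and $b$. Each type $a$ job forks into buffer 3, which has its own server, and buffer 4, whose server also handles type $b$. Their \emph{slow departure pacing} (SDP) policy favors the more expensive type $a$ only while the queue lengths satisfy $Q_4>Q_3$. They propose SDP when the shared server processes type $a$ faster than the dedicated one does ($\mu_A>\mu_3$), and static priority otherwise. Their main theorem \cite[Theorem 1]{OW} says that all ten diffusion scaled queue lengths then converge to the solution of a diffusion control problem. With a matching lower bound \cite[Theorem 2]{OW}, this gives asymptotic optimality.

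Our objective is a short and complete proof of both theorems. The hard step is the state space collapse $Q_4\approx Q_3\wedge W_4$, where $W_4$ is the workload of the shared server. In \cite{OW}, a horizon of order $r^2$ is cut into $O(r^2)$ random intervals of three kinds, and failure probabilities are estimated interval by interval and summed. This takes moment bounds for renewal processes restarted at random times, two chains of coupled auxiliary queues, and a large deviations estimate for the $GI/GI/1$ queue (Section 8 and Appendices A and B.3--B.5 there). We replace all of it by two observations.
\begin{itemize}
\item SDP responds to the sign of the error $Q_4-Q_3\wedge W_4$ itself. Buffer 4 gets all of the shared server's effort when the error is positive, and none when it is negative.
\item The scaled target $Q_3\wedge W_4$ has a continuous limit under every policy. It can therefore be counted as part of the noise, and its dynamics play no role in the collapse.
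\end{itemize}
Together they give the two-sided bound \eqref{eq:sandwich}, from which the collapse follows at once.

The shorter proof also gives more. Finite variances suffice. We never compare $\mu_3$ with $\mu_A$, so SDP is asymptotically optimal when $\mu_3\ge\mu_A$ as well, as conjectured in \cite[Remark 11]{OW}. No cases arise according to which servers are in heavy traffic.

We finish this section with related work and notation. Sections \ref{s:model}--\ref{s:policy} set up the model and state the main theorem, and Section \ref{s:opt} proves the lower bound. The whole proof of the main theorem is in Sections \ref{s:weak} and \ref{s:general}, and it uses no result of \cite{OW}. Section \ref{s:concl} concludes. The appendix, which the two theorems do not need, rewrites the limit in the matrix notation of \cite{OW} and examines the atoms of the limiting cost.

\subsection{Literature Review}

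Heavy traffic limits for fork-join networks under first-come-first-served service are due to Nguyen \cite{N93,N94}. The model, the policies, the solution of the diffusion control problem, and the theorems reproved here are those of \cite{OW}.\footnote{Statement numbers and comparisons refer to the arXiv version of \cite{OW}. We have not compared with the text of the journal version.} We also follow \cite{OW} in treating the uncontrolled queues and the join servers by reflection maps. \"Ozkan \cite{O} handles many job types and shared servers with a different policy, designed to track the solution of a linear program, again under exponential moments.

State space collapse goes back to Whitt \cite{W71} for static priorities, and Bramson \cite{Br} gives a general method based on fluid models. Closer to our argument is the direct method of Reiman \cite{R}, which looks back to the last time an imbalance was small and uses the restoring drift from then on. Atar and Shifrin \cite{AS} use a direct argument of this type, under second moments, to show that state-dependent priorities keep a multiclass queue near a function of its workload. The principle that a strong restoring drift defeats asymptotically continuous noise is taken from this literature.

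Our two lemmas on the reflection map are classical in substance. Lemma \ref{l:compare} is the uniqueness in Skorokhod's problem \cite{S}, split into two inequalities (see also \cite{K}). Lemma \ref{l:cont} is a form of \cite[Lemma 6.4]{CY}. We include their short proofs. Our contribution is to see that, with $Q_3\wedge W_4$ as a moving target, these facts suffice for SDP.

\subsection{Notation and Terminology}\label{s:notation}

We write $\vee$ and $\wedge$ for maximum and minimum, $x^+=x\vee0$, and $e(t)=t$. The space $\D$ of real right-continuous paths on $[0,\infty)$ with left limits, and its vector analogue, carry the $J_1$ topology. Convergence in $\D$ to a continuous path is uniform convergence on compacts (u.o.c.). Let $\|x\|_t=\sup_{s\le t}|x(s)|$. A dot denotes a time derivative, and ``a.e.'' refers to Lebesgue measure in time. Processes $U^r$ are \emph{stochastically bounded} if the variables $\|U^r\|_t$ are tight for every $t$.

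For $x\in\D$ and $\theta\in\R$, let
\[
\Psi(x)(t):=\sup_{s\le t}(-x(s))^+,\qquad \Phi_\theta(x):=x+\theta e+\Psi(x+\theta e),\qquad \Phi_{-\infty}(x):=0 .
\]
Thus $\Phi_\theta$ adds the drift $\theta$ and reflects at zero. Directly from the definition,
\begin{equation}\label{eq:lip}
\|\Phi_\theta(x)-\Phi_\theta(g)\|_t\le2\|x-g\|_t,\qquad \Phi_\theta(0)=\theta^+e .
\end{equation}

Weak convergence is written $\Rightarrow$. We use the following textbook facts \cite{B,W02}. A sequence with a deterministic limit converges jointly with any weakly convergent sequence. If $U^r\Rightarrow U$, then $\liminf\pr(U^r\in O)\ge\pr(U\in O)$ for open $O$ (portmanteau theorem). Also $g^r(U^r)\Rightarrow g(U)$ for measurable maps such that $g^r(u^r)\to g(u)$ whenever $u^r\to u$ and $u$ lies in a fixed set carrying the law of $U$ (continuous mapping theorem).

\section{Model Description}\label{s:model}

The job types are $\mJ=\{a,b\}$. A type $a$ job visits server 1, forks to servers 3 and 4, and is joined at server 6. A type $b$ job visits server 2, forks to servers 4 and 5, and is joined at server 7. The activities are $\mA=\{1,2,3,A,B,5,6,7\}$. Server 4 performs $A$ on type $a$ and $B$ on type $b$, and each other server $i$ performs activity $i$. Let $\tau(j)$ be the type handled by activity $j$. Buffer $k$ is filled by $f(k)$ and drained by $d(k)$:
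\[
\begin{array}{c|cccccccccc}
k&1&2&3&4&5&6&7&8&9&10\\\hline
f(k)&a&b&1&1&2&2&3&A&B&5\\
d(k)&1&2&3&A&B&5&6&6&7&7
\end{array}
\]

\subsection{Stochastic Primitives}

Take independent sequences $(\bar v_j(n))_{n\ge1}$, $j\in\mJ\cup\mA$, each i.i.d.\ and strictly positive with mean 1 and variance $\sigma_j^2<\infty$. The interarrival times of type $j\in\mJ$ are $\bar v_j(n)/\lambda_j$, and the service times of activity $j\in\mA$ are $\bar v_j(n)/\mu_j$. In both cases $S_j$ denotes the corresponding renewal counting process.

\subsection{Scheduling Control and Network Dynamics}

Let $T_j(t)$ be the time spent on activity $j$ during $[0,t]$, and put $T_a=T_b=e$. The idle times are $I_4=e-T_A-T_B$ and $I_i=e-T_i$ for $i\neq4$. Service is head-of-the-line and preemptive-resume, so that
\begin{equation}\label{eq:queue}
Q_k=Q_k(0)+S_{f(k)}\circ T_{f(k)}-S_{d(k)}\circ T_{d(k)}\ge0,\qquad 1\le k\le10 .
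\end{equation}
With $c:=\mu_A/\mu_B$, the workload at server 4 is $W_4:=Q_4+cQ_5$. Server $i$ has work to do exactly when $Z_i>0$, where
\[
(Z_1,\dots,Z_7):=(Q_1,\;Q_2,\;Q_3,\;W_4,\;Q_6,\;Q_7\wedge Q_8,\;Q_9\wedge Q_{10}).
\]
A policy $(T_A,T_B)$ is \emph{admissible} if \eqref{eq:queue} holds, all $T_j$ and $I_i$ are nondecreasing processes starting from 0 (hence Lipschitz), and every server is work-conserving:
\begin{equation}\label{eq:wc}
\dot I_i=0\quad\text{a.e.\ on }\{Z_i>0\},\qquad 1\le i\le7 .
\end{equation}
A policy may depend on the future.

The two branches of a fork hold the same jobs: $Q_3+Q_7=Q_4+Q_8$ and $Q_5+Q_9=Q_6+Q_{10}$. We assume this at time 0, and \eqref{eq:queue} preserves it. Hence
\begin{equation}\label{eq:join}
\begin{aligned}
Q_7&=Z_6+(Q_4-Q_3)^+,&\qquad Q_8&=Z_6+(Q_3-Q_4)^+,\\
Q_9&=Z_7+(Q_6-Q_5)^+,& Q_{10}&=Z_7+(Q_5-Q_6)^+ .
\end{aligned}
\end{equation}

\subsection{The Objective}

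Given holding costs $h_a,h_b\ge0$, the cost rate of the jobs that have forked is
\[
C:=h_a(Q_3+Q_7)+h_b(Q_6+Q_{10}).
\]
As in \cite{OW}, the aim is to minimize $\pr(C(t)>x)$ for all $t\ge0$ and $x>0$ at once.

\section{Asymptotic Framework}\label{s:asym}

\subsection{A Sequence of Fork-Join Systems}

Let $r\to\infty$ along a sequence. The $r$th system is built from the same variables $\bar v_j(n)$ with rates $\lambda_j^r$ and $\mu_j^r$, and its quantities carry the superscript $r$. In particular $c^r=\mu_A^r/\mu_B^r$. Put
\[
\theta_j^r:=r(\lambda_{\tau(j)}^r-\mu_j^r)\quad(j\in\mA),\qquad \theta_4^r:=r(\lambda_a^r+c^r\lambda_b^r-\mu_A^r).
\]

\begin{assumption}\label{a:main}
The following hold throughout.
\begin{enumerate}
\item All rates converge, $\lambda_j^r\to\lambda_j>0$ and $\mu_j^r\to\mu_j>0$, and $h_a\mu_A\ge h_b\mu_B$.
\item $\theta_4^r\to\theta_4\in\R$, and $\theta_i^r\to\theta_i\in[-\infty,\infty)$ for $i\in\{1,2,3,5\}$.
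\item $\lambda_a<\mu_6$ and $\lambda_b<\mu_7$.
\item $Q_k^r(0)/r\Rightarrow0$ for every $k$.
\end{enumerate}
\end{assumption}

These conditions follow from Assumptions 1 and 3 of \cite{OW}, for an empty start as well as for the initial states of their Remark 9. Part 2 gives $\mu_A=\lambda_a+c\lambda_b>\lambda_a$. With Part 3, therefore,
\begin{equation}\label{eq:drifts}
\theta_A^r,\ \theta_6^r,\ \theta_7^r\to-\infty .
\end{equation}

\subsection{Fluid and Diffusion Scaled Processes}

Let $\ol T_j^r(t)=r^{-2}T_j^r(r^2t)$ and $\oh S_j^r(t)=r^{-1}(S_j^r(r^2t)-\mu_j^rr^2t)$, with $\lambda_j^r$ in place of $\mu_j^r$ for $j\in\mJ$. For any other process, $\oh U^r(t)=r^{-1}U^r(r^2t)$. The functional central limit theorem for renewal processes \cite[Theorem 14.6]{B} gives
\begin{equation}\label{eq:fclt}
(\oh S_j^r,\ j\in\mJ\cup\mA)\Rightarrow(\ot S_j,\ j\in\mJ\cup\mA),
\end{equation}
where the $\ot S_j$ are independent driftless Brownian motions from 0, with variance parameters $\lambda_j\sigma_j^2$ for $j\in\mJ$ and $\mu_j\sigma_j^2$ for $j\in\mA$.

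Let $L_j$ count the type $\tau(j)$ jobs in the system that have not completed activity $j$:
\[
\begin{aligned}
L_1&=Q_1,&\quad L_3&=Q_1+Q_3,&\quad L_A&=Q_1+Q_4,&\quad L_6&=Q_1+Q_3+Q_7,\\
L_2&=Q_2,& L_5&=Q_2+Q_6,& L_B&=Q_2+Q_5,& L_7&=Q_2+Q_6+Q_{10}.
\end{aligned}
\]
By \eqref{eq:queue} these sums telescope to $L_j=L_j(0)+S_{\tau(j)}-S_j\circ T_j$. After scaling, this splits into noise and drift:
\begin{equation}\label{eq:L}
\oh L_j^r=\xi_j^r+Y_j^r,\qquad \xi_j^r:=\oh L_j^r(0)+\oh S_{\tau(j)}^r-\oh S_j^r\circ\ol T_j^r,\qquad Y_j^r:=r\big(\lambda_{\tau(j)}^re-\mu_j^r\ol T_j^r\big).
\end{equation}
Put $Y_4^r:=Y_A^r+c^rY_B^r$. Then \eqref{eq:L} and \eqref{eq:join} give, for all seven servers,
\begin{equation}\label{eq:Z}
\oh Z_i^r=X_i^r+Y_i^r,\qquad Y_i^r=\theta_i^re+\mu_i^r\oh I_i^r\qquad(\mu_4^r:=\mu_A^r),
\end{equation}
where
\begin{equation}\label{eq:X}
\begin{gathered}
X_1^r=\xi_1^r,\qquad X_2^r=\xi_2^r,\qquad X_3^r=\xi_3^r-\oh Q_1^r,\qquad X_5^r=\xi_5^r-\oh Q_2^r,\\
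X_4^r=\xi_A^r-\oh Q_1^r+c^r(\xi_B^r-\oh Q_2^r),\\
X_6^r=\xi_6^r-\oh Q_1^r-(\oh Q_3^r\vee\oh Q_4^r),\qquad X_7^r=\xi_7^r-\oh Q_2^r-(\oh Q_5^r\vee\oh Q_6^r).
\end{gathered}
\end{equation}

The limits are as follows. Let $\ot\xi_j(t):=\ot S_{\tau(j)}(t)-\ot S_j(\lambda_{\tau(j)}t/\mu_j)$ and
\begin{equation}\label{eq:limit}
\begin{gathered}
\ot Q_1:=\Phi_{\theta_1}(\ot\xi_1),\quad \ot Q_2:=\Phi_{\theta_2}(\ot\xi_2),\quad
\ot Q_3:=\Phi_{\theta_3}(\ot\xi_3-\ot Q_1),\quad \ot Q_6:=\Phi_{\theta_5}(\ot\xi_5-\ot Q_2),\\
\ot W_4:=\Phi_{\theta_4}\big(\ot\xi_A-\ot Q_1+c(\ot\xi_B-\ot Q_2)\big).
\end{gathered}
\end{equation}
All of these are continuous and start from 0. The coordinates with $\theta_i=-\infty$ vanish. The others form the semimartingale reflected Brownian motion (SRBM) of \cite[Proposition 2]{OW}, as Appendix \ref{app:srbm} verifies.

\begin{proposition}\label{p:general}
Under any sequence of admissible policies,
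\[
\big(\xi_j^r,\,j\in\mA;\ \oh Q_1^r,\oh Q_2^r,\oh Q_3^r,\oh Q_6^r,\oh W_4^r\big)\Rightarrow
\big(\ot\xi_j,\,j\in\mA;\ \ot Q_1,\ot Q_2,\ot Q_3,\ot Q_6,\ot W_4\big).
\]
\end{proposition}
We prove this in Section \ref{s:general}.

\section{The Approximating Diffusion Control Problem}\label{s:dcp}

By Proposition \ref{p:general}, the only choice left in the limit is how to divide $\ot W_4$ between buffers 4 and 5. The division found in \cite{OW}, with the join queues that result from it, is
\begin{equation}\label{eq:dcp}
\begin{aligned}
\ot Q_4&:=\ot Q_3\wedge\ot W_4,&\qquad \ot Q_7&:=0,&\qquad \ot Q_9&:=(\ot Q_6-\ot Q_5)^+,\\
\ot Q_5&:=(\ot W_4-\ot Q_3)^+/c,& \ot Q_8&:=(\ot Q_3-\ot W_4)^+,& \ot Q_{10}&:=(\ot Q_5-\ot Q_6)^+ .
\end{aligned}
\end{equation}
Its cost rate is $\ot C:=h_a\ot Q_3+h_b(\ot Q_6+\ot Q_{10})=F(\ot Q_3,\ot Q_6,\ot W_4)$, where
\[
F(q_3,q_6,w):=h_aq_3+h_b\max\{q_6,\ (w-q_3)/c\}.
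\]
No division does better, because for all $q_3,q_4,q_5,q_6\ge0$,
\begin{equation}\label{eq:static}
h_a(q_3\vee q_4)+h_b(q_5\vee q_6)\ \ge\ F(q_3,q_6,q_4+cq_5).
\end{equation}
Indeed, the left side is at least $h_aq_3+h_bq_6$. Since $h_a\ge h_b/c$, it is also at least $h_aq_3+(h_b/c)(q_4-q_3)+h_bq_5$. The right side is the larger of these two numbers.

\section{The Policies}\label{s:policy}

\begin{definition}\label{d:sdp}
The \textbf{SDP policy} is the admissible policy with $\dot T_A=1$ a.e.\ on $\{Q_4>Q_3\}$ and $\dot T_B=1$ a.e.\ on $\{Q_4\le Q_3,\ Q_5>0\}$.
\end{definition}

\begin{definition}
The \textbf{static priority policy} is the admissible policy with $\dot T_A=1$ a.e.\ on $\{Q_4>0\}$.
\end{definition}

\begin{theorem}\label{t:main}
Suppose that server 4 follows the SDP policy, or that it follows the static priority policy and $\theta_3=-\infty$. Then, with the limit defined by \eqref{eq:limit} and \eqref{eq:dcp},
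\[
\big(\oh Q_1^r,\dots,\oh Q_{10}^r,\oh W_4^r\big)\Rightarrow\big(\ot Q_1,\dots,\ot Q_{10},\ot W_4\big).
\]
\end{theorem}

The policy proposed in \cite{OW} is SDP if $\mu_3<\mu_A$ and static priority otherwise. In the second case $\mu_3\ge\mu_A>\lambda_a$, so $\theta_3=-\infty$. Thus Theorem \ref{t:main} contains \cite[Theorem 1]{OW}. Since the cost is linear in the queue lengths, it has the following consequence.

\begin{corollary}\label{c:cost}
In the setting of Theorem \ref{t:main}, $\oh C^r\Rightarrow\ot C$. In particular, $\pr(\oh C^r(t)>x)\to\pr(\ot C(t)>x)$ whenever $\pr(\ot C(t)=x)=0$.
\end{corollary}

\begin{remark}\label{r:atoms}
If the covariance matrix of the SRBM is nonsingular, as the usual definition of an SRBM requires, then $\pr(\ot C(t)=x)=0$ for all $t\ge0$ and $x>0$. This gives \cite[Corollary 1]{OW}. For deterministic primitives the probabilities may fail to converge at an atom. Both claims are proved in Appendix \ref{app:atoms}. Theorems \ref{t:main} and \ref{t:lower} need no nondegeneracy.
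\end{remark}

\section{Asymptotic Optimality}\label{s:opt}

The next result is \cite[Theorem 2]{OW}. With Corollary \ref{c:cost}, it shows that the policies of Theorem \ref{t:main} are asymptotically optimal.

\begin{theorem}\label{t:lower}
Under any sequence of admissible policies, for all $t\ge0$ and $x>0$,
\[
\liminf_{r\to\infty}\pr\big(\oh C^r(t)>x\big)\ge\pr\big(\ot C(t)>x\big).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:join} and \eqref{eq:static}, $\oh C^r\ge F(\oh Q_3^r,\oh Q_6^r,\oh Q_4^r+c\oh Q_5^r)$. The last argument differs from $\oh W_4^r$ by at most $|c/c^r-1|\,\oh W_4^r$. By Proposition \ref{p:general}, the lower bound at time $t$ therefore converges weakly to $\ot C(t)$. Apply the portmanteau theorem to $(x,\infty)$.
\end{proof}

\section{Weak Convergence Proof}\label{s:weak}

\subsection{Two Properties of the Reflection Map}\label{s:lemmas}

\begin{lemma}\label{l:compare}
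Let $z=x+y$, where $x\in\D$ and $y$ is Lipschitz with $y(0)=0$. Let $\theta\in\R$.
\begin{enumerate}
\item[(a)] If $\dot y\le\theta$ a.e.\ on $\{z>0\}$, then $z\le\Phi_\theta(x)$. Here $z$ may take either sign.
\item[(b)] If $z\ge0$ and $\dot y\ge\theta$ a.e., then $z\ge\Phi_\theta(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to $x+\theta e$ and $y-\theta e$, we may take $\theta=0$. Fix $t$. We must compare $y(t)$ with $\psi:=\Psi(x)(t)\ge0$.

(a) Let $s$ be the last time in $[0,t]$ at which $y\le\psi$. It exists because $y$ is continuous and $y(0)=0$. On $(s,t]$ we have $z>x+\psi\ge0$, so $\dot y\le0$ a.e.\ there. Hence $y(t)\le y(s)\le\psi$.

(b) For every $s\le t$ we have $y(t)\ge y(s)\ge(-x(s))^+$. Hence $y(t)\ge\psi$.
\end{proof}

By \eqref{eq:Z} and \eqref{eq:wc}, $\dot Y_i^r\ge\theta_i^r$ a.e., with equality a.e.\ on $\{\oh Z_i^r>0\}$. Both parts of the lemma apply, so under every admissible policy
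\begin{equation}\label{eq:refl}
\oh Z_i^r=\Phi_{\theta_i^r}(X_i^r),\qquad 1\le i\le7 .
\end{equation}

\begin{lemma}\label{l:cont}
Let $x^r\to x$ u.o.c., where $x$ is continuous and $x(0)=0$. Let $\theta^r\in\R$ and $\theta^r\to\theta\in[-\infty,\infty)$. Then $\Phi_{\theta^r}(x^r)\to\Phi_\theta(x)$ u.o.c.
\end{lemma}

\begin{proof}
For finite $\theta$, apply \eqref{eq:lip} to $\Phi_{\theta^r}(x^r)=\Phi_0(x^r+\theta^re)$. Let $\theta=-\infty$, and fix $t,\epsilon>0$. Choose a piecewise linear $g$ with $g(0)=0$ and $\|x-g\|_t<\epsilon$. For large $r$ the path $g+\theta^re$ decreases on $[0,t]$, so $\Phi_{\theta^r}(g)$ vanishes there. By \eqref{eq:lip}, $\limsup_r\|\Phi_{\theta^r}(x^r)\|_t\le2\epsilon$.
\end{proof}

We apply Lemma \ref{l:cont} to random paths through the continuous mapping theorem. Every path to which we apply it has a continuous weak limit starting from 0.

\subsection{Proof of Theorem \ref{t:main}}

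All limits in this proof hold jointly with those of Proposition \ref{p:general}.

\paragraph{The shared server.}
Define the target $G^r:=\oh Q_3^r\wedge\oh W_4^r$ under SDP, and $G^r:=0$ under static priority. In both cases $G^r\Rightarrow\ot Q_3\wedge\ot W_4=\ot Q_4$, since $\ot Q_3=0$ in the second. We claim that a.e.
\begin{equation}\label{eq:sign}
\dot Y_A^r=\theta_A^r\ \text{ on }\{\oh Q_4^r>G^r\},\qquad\quad \dot Y_A^r=r\lambda_a^r\ \text{ on }\{\oh Q_4^r<G^r\}.
\end{equation}
By \eqref{eq:L}, this says that activity $A$ gets full effort on the first set and none on the second. Under static priority the first statement is the definition, and the second set is empty. Under SDP, the identity $W_4=Q_4+cQ_5$ gives
\[
Q_4>Q_3\wedge W_4\iff Q_4>Q_3,\qquad\quad Q_4<Q_3\wedge W_4\iff Q_4<Q_3\text{ and }Q_5>0 .
\]
Definition \ref{d:sdp} gives full effort to $A$ in the first case and to $B$ in the second. This proves \eqref{eq:sign}.

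By \eqref{eq:L} with $j=A$,
\[
\oh Q_4^r-G^r=V^r+Y_A^r,\qquad\text{where}\quad V^r:=\xi_A^r-\oh Q_1^r-G^r .
\]
Using \eqref{eq:sign}, apply Lemma \ref{l:compare}(a) to this path and to its negative:
\begin{equation}\label{eq:sandwich}
-\Phi_{-r\lambda_a^r}(-V^r)\ \le\ \oh Q_4^r-G^r\ \le\ \Phi_{\theta_A^r}(V^r).
\end{equation}
Here $V^r\Rightarrow\ot\xi_A-\ot Q_1-\ot Q_4$, and both drifts $-r\lambda_a^r$ and $\theta_A^r$ tend to $-\infty$. By Lemma \ref{l:cont}, both bounds converge weakly to 0. Hence
\[
\oh Q_4^r\Rightarrow\ot Q_4,\qquad \oh Q_5^r=(\oh W_4^r-\oh Q_4^r)/c^r\Rightarrow\ot Q_5 .
\]

\paragraph{The join servers.}
Now every term of $X_6^r$ and $X_7^r$ in \eqref{eq:X} converges. By \eqref{eq:refl}, \eqref{eq:drifts} and Lemma \ref{l:cont}, $\oh Z_6^r\Rightarrow0$ and $\oh Z_7^r\Rightarrow0$. Then \eqref{eq:join} shows that $\oh Q_7^r,\dots,\oh Q_{10}^r$ converge to the limits in \eqref{eq:dcp}. \qed

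\section{Proof of Proposition \ref{p:general}}\label{s:general}

We first find the limit of $\ol T_j^r$. Since $0\le\ol T_j^r\le e$,
\[
\|\xi_j^r\|_t\le\oh L_j^r(0)+\|\oh S_{\tau(j)}^r\|_t+\|\oh S_j^r\|_t,
\]
so the $\xi_j^r$ are stochastically bounded by \eqref{eq:fclt}. The $\theta_i^r$ are bounded above, and \eqref{eq:refl} and \eqref{eq:lip} give
\[
\|\oh Z_i^r\|_t\le2\|X_i^r\|_t+(\theta_i^r)^+t .
\]
Each queue that occurs in $X_i^r$ is at most a constant times some $\oh Z_l^r$ with $l<i$. By induction on $i$, all the $\oh Z_i^r$ are stochastically bounded. So are all the $\oh Q_k^r$, by \eqref{eq:join}, and hence so are the $Y_j^r=\oh L_j^r-\xi_j^r$. Therefore
\[
\ol T_j^r=\big(\lambda_{\tau(j)}^re-Y_j^r/r\big)/\mu_j^r\ \Rightarrow\ (\lambda_{\tau(j)}/\mu_j)\,e,\qquad j\in\mA .
\]

These limits are deterministic, so they hold jointly with \eqref{eq:fclt}. Composition is continuous at continuous paths and $\oh L_j^r(0)\Rightarrow0$, so $(\xi_j^r,\,j\in\mA)\Rightarrow(\ot\xi_j,\,j\in\mA)$. Finally, apply Lemma \ref{l:cont} to \eqref{eq:refl}, first for $i=1,2$ and then for $i=3,4,5$. This gives joint convergence to the processes in \eqref{eq:limit}. \qed

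\section{Concluding Remarks}\label{s:concl}

The condition $\mu_3<\mu_A$ enters \cite{OW} because the output of server 3 is bounded there by what that server could produce if it never idled. In \eqref{eq:sandwich}, server 3 appears only through its queue, which is already known to converge. The rates that remain are $\mu_A-\lambda_a$ and $\lambda_a$, and both are always positive. Exponential moments enter \cite{OW} because probabilities are summed over many intervals. The bound \eqref{eq:sandwich} holds at all times at once, so there is nothing to sum. In fact, the proofs of Theorems \ref{t:main} and \ref{t:lower} use the law of the primitives only through the joint convergence \eqref{eq:fclt} to a continuous limit starting from 0.

\appendix
\section*{APPENDIX}

\section{The Limit as an SRBM}\label{app:srbm}

Index coordinates by the servers $1,\dots,5$, and let
\[
\ot Z=(\ot Q_1,\ot Q_2,\ot Q_3,\ot W_4,\ot Q_6)',\qquad \eta=(\ot\xi_1,\ot\xi_2,\ot\xi_3,\ot\xi_A+c\ot\xi_B,\ot\xi_5)',\qquad \theta=(\theta_1,\dots,\theta_5)'.
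\]
Let $M=\operatorname{diag}(\mu_1,\mu_2,\mu_3,\mu_A,\mu_5)$. Let $P$ be the matrix whose only nonzero entries are $P_{31}=P_{41}=P_{52}=1$ and $P_{42}=c$. Since $\ot Z_i=0$ outside $\mH:=\{i\le5:\theta_i\in\R\}$, we delete all rows and columns outside $\mH$. Then \eqref{eq:limit} reads
\[
\ot Z=\eta-P\ot Z+\theta e+M\ot I ,
\]
where the coordinates of $M\ot I$ are the $\Psi$ terms of the reflections. Each $\ot I_i$ is adapted, continuous and nondecreasing, starts from 0, and increases only when $\ot Z_i=0$. As $P^2=0$, the inverse of $\mathrm{Id}+P$ is $K:=\mathrm{Id}-P$, and
\[
\ot Z=K\eta+K\theta e+KM\ot I .
\]
So $\ot Z$ is an SRBM in the orthant, started at the origin, with drift $K\theta$, reflection matrix $KM$, and covariance matrix $\Sigma=\operatorname{Cov}(K\eta(1))$. The entries of $\Sigma$ follow from the fact that $\operatorname{Cov}(\ot\xi_j(1),\ot\xi_l(1))$ equals $\lambda_{\tau(j)}(\sigma_{\tau(j)}^2+\sigma_j^2\mathbf 1_{\{j=l\}})$ if $\tau(j)=\tau(l)$, and 0 otherwise. These are the data in \cite[Proposition 2]{OW}, where $\ot W_4$ is listed last.

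\section{Proof of the Claims in Remark \ref{r:atoms}}\label{app:atoms}

\paragraph{No positive atoms.}
Suppose $\Sigma$ is nonsingular. Since $\ot C(0)=0$, we may fix $t>0$ and $x>0$. The vector $\eta(t)$ has a density and is independent of the bridge $(\eta(s)-(s/t)\eta(t))_{s\le t}$. Condition on the bridge and on $\eta_i(t)$ for $i\in\mH\cap\{1,2\}$. This fixes $\ot Q_1$ and $\ot Q_2$ on $[0,t]$, and the variables $u_i:=\eta_i(t)$, $i\in\mH\cap\{3,4,5\}$, still have a joint density. For these $i$, \eqref{eq:limit} gives
\[
\ot Z_i(t)=\max_{s\le t}\{g_i(s)+(1-s/t)u_i\},
\]
where $g_i$ is a fixed continuous function with $g_i(t)=0$. A positive maximum is attained at some $s<t$. So $\ot Z_i(t)$, as a function of $u_i$, takes each positive value at most once.

The variable $\ot C(t)$ is the larger of two fixed linear forms in $\ot Z_3(t),\ot Z_4(t),\ot Z_5(t)$. If one of these forms equals $x$, then one of its terms is nonzero, say the term with index $i$. Given the other coordinates of $u$, this happens for at most one value of $u_i$. By Fubini's theorem, $\pr(\ot C(t)=x)=0$.

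\paragraph{A deterministic example.}
Let all $\sigma_j=0$ and start empty. Take $h_a=h_b=\lambda_a^r=\lambda_b^r=1$ and $\mu_3^r=1-1/r$ for integers $r\ge3$, and let all other service rates equal 2. Then $\ot C(1)=1$. By time $r^2$, server 1 has completed $r^2-1$ jobs. The $n$th type $a$ job cannot leave server 6 before time $2+n/\mu_3^r$. So under any policy
\[
C^r(r^2)\ge r^2-1-(r^2-2)(1-1/r)=r+1-2/r>r .
\]
Thus $\pr(\oh C^r(1)>1)=1$ for all these $r$, while $\pr(\ot C(1)>1)=0$.

\end{document}
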